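\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fr}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\UL}{\underline{\Lambda}}
\newcommand{\Wedge}{\textstyle\bigwedge}
\newcommand{\dext}{\operatorname{d}}
\newcommand{\Cinf}{\mathscr C^{\infty}}
\newcommand{\Levi}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}{\widehat{\mathfrak v}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
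\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Global hypoellipticity and top-degree cohomology]{Global hypoellipticity and top-degree cohomology of left-invariant involutive structures on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the globally hypoelliptic left-invariant involutive structures on a compact Lie group, with no assumption on their rank or Levi form. We also determine when the top-degree cohomology is finite-dimensional, and show that it is then computed by left-invariant forms. In both problems, the only obstructions come from larger subalgebras that have a positive definite Levi form and violate a division condition. For algebraic subalgebras, the criteria reduce to a finite algorithm. As an application, we classify the left-invariant complex vector fields with closed range.
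\end{abstract}

\maketitle

\section{Introduction}

On a torus, the global regularity and solvability of a system of vector fields with constant coefficients are decided by a Diophantine condition \cite{GW72}. On a non-abelian compact Lie group, Fourier analysis turns the same questions into lower bounds for infinitely many matrices of growing size \cite{GW73, Ara19}. These bounds can be read off when the matrices are diagonal \cite{KMR, DKP}. For complex vector fields, however, the matrices are usually not normal, and their eigenvalues say little about their singular values. The aim of this paper is to replace the matrices by the geometry of the Lie algebra.

Let $G$ be a connected and compact Lie group with Lie algebra $\fr g$. A left-invariant involutive structure on $G$ is given by a complex subalgebra $\fr v\subset\fr g_\C$, whose dimension we denote by $n\geq1$. It determines a differential complex
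\[
\Cinf(G)\xrightarrow{\dext'_0}\Cinf(G,\UL^1)\xrightarrow{\dext'_1}\cdots\xrightarrow{\dext'_{n-1}}\Cinf(G,\UL^n)
\]
with cohomology spaces $H^q(G,\fr v)$, see \cite{BCH}. The inclusion of the left-invariant forms induces a map
\begin{equation}\label{eq:comparison}
H^q(\fr v)\to H^q(G,\fr v),
\end{equation}
which is injective by averaging. We say that $\fr v$ is \emph{globally hypoelliptic} if every distribution $f$ on $G$ with $\dext'f$ smooth is itself smooth.

Drei and Jahnke \cite{DJ} record as an open problem the characterization of the structures for which \eqref{eq:comparison} is surjective, and observe that the known cases seem tied to $\dext'$ having closed range. Beyond the de Rham and Dolbeault complexes \cite{CE, Pit}, earlier work on these questions concerns the following classes:
\begin{itemize}
\item \emph{Elliptic}: \eqref{eq:comparison} is an isomorphism for closed structures \cite{Jah23} and for structures of minimal rank \cite{DJ};
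\item \emph{CR of hypersurface type}: it is an isomorphism under a division condition on a maximal torus \cite{JJNW};
\item \emph{Essentially real}: it is an isomorphism if $\fr v$ is globally hypoelliptic \cite{AFJR};
\item \emph{Hypocomplex}: it is an isomorphism in degree $n$ \cite{Jah19, CJ};
\item \emph{Pseudoconcave}: various weak concavity conditions on the Levi form imply regularity of solutions \cite{HN, AHNP, NP}.
\end{itemize}

We give necessary and sufficient conditions, valid for every $\fr v$, at the two ends of the complex. Fix an $\Ad$-invariant inner product on $\fr g$. For $\xi\in\fr g^*$ and $Z\in\fr g_\C$, the Levi form is $\Levi_\xi(Z)\doteq-i\,\xi([Z,\ol Z])$. For a subalgebra $\fr w\subset\fr g_\C$, we set
\[
P(\fr w)\doteq\bigl\{\xi\in\fr g^*:\ \xi|_{\fr w}=0,\ \ \Levi_\xi(Z)\geq\dist(Z,\fr w\cap\ol{\fr w})^2\text{ for all }Z\in\fr w\bigr\},
\]
and we call $\fr w$ \emph{pseudoconvex} if $P(\fr w)\neq\emptyset$. Thus $\fr w$ is pseudoconvex when some characteristic covector has a positive definite Levi form on $\fr w/(\fr w\cap\ol{\fr w})$. In particular, essentially real subalgebras are pseudoconvex.

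\begin{dfn}\label{dfn:DC}
A family of subalgebras of $\fr g_\C$ satisfies the \emph{division condition (DC)} if there is $N>0$ such that
\[
\bigl|\,\xi|_{\fr s}-\mu\,\bigr|\geq|\xi|^{-N}
\]
for every $\fr w$ in the family, every $\xi\in P(\fr w)$ with $|\xi|\geq N$, and every weight $\mu\in\fr s^*$ of a maximal torus $S$ of the normalizer $N_G(\fr w)$.
\end{dfn}

Only the pseudoconvex members of the family are constrained. If $G$ is a torus, these are the essentially real ones, and (DC) for the subalgebras containing $\fr v$ is the usual non-Liouville condition.

\begin{thm}\label{thm:GH}
Let $G$ be a connected and compact Lie group and let $\fr v\subset\fr g_\C$ be a subalgebra. The following are equivalent:
\begin{enumerate}
\item[(a)] $\fr v$ is globally hypoelliptic;
\item[(b)] \eqref{eq:comparison} is an isomorphism in degree $0$ and $\dext'_0$ has closed range;
\item[(c)] the family of subalgebras containing $\fr v$ satisfies (DC).
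\end{enumerate}
\end{thm}

\begin{thm}\label{thm:top}
With the same notation, the following are equivalent:
\begin{enumerate}
\item[(a)] $H^n(G,\fr v)$ is finite-dimensional;
\item[(b)] \eqref{eq:comparison} is an isomorphism in degree $n$;
\item[(c)] the family of subalgebras containing $\fr v$ as an ideal satisfies (DC).
\end{enumerate}
\end{thm}

Theorem \ref{thm:GH} also decides the global hypoellipticity of every left-invariant sum of squares of complex vector fields (Remark \ref{rmk:squares}).

There is a smallest pseudoconvex subalgebra $\hull$ containing $\fr v$, which we call the \emph{pseudoconvex hull}. It is obtained in finitely many steps: whenever $Z_1,\dots,Z_m\in\fr v$ satisfy $\sum[Z_k,\ol Z_k]\in\fr v+\ol{\fr v}$, replace $\fr v$ by the subalgebra generated by $\fr v$ and the $\ol Z_k$. If $\fr v$ is \emph{algebraic}, that is, the Lie algebra of an algebraic subgroup of $G_\C$, this procedure settles both problems and no arithmetic remains.

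\begin{cor}\label{cor:algebraic}
If $\hull=\fr g_\C$, then $\fr v$ is globally hypoelliptic. If $\fr v$ is not an ideal of $\hull$, then $H^n(G,\fr v)=0$. If $\fr v\neq\fr g_\C$ is algebraic, the converses hold in the following form:
\begin{enumerate}
\item if $\hull\neq\fr g_\C$, then $\fr v$ is not globally hypoelliptic;
\item if $\fr v$ is an ideal of $\hull$, then $H^n(G,\fr v)$ is infinite-dimensional.
\end{enumerate}
\end{cor}

These criteria are global in nature. In Section \ref{sec:example}, we give an algebraic structure on a semisimple group that is globally hypoelliptic, but neither hypoelliptic nor hypocomplex.

We also show that $\dext'_0$ has closed range for $\fr v$ if and only if it does for $\hull$ (Proposition \ref{prp:reduction}). For structures of rank one, we solve the closed range problem completely.

\begin{thm}\label{thm:field}
Let $Z\in\fr g_\C$. Then $Z:\Cinf(G)\to\Cinf(G)$ has closed range if and only if one of the following holds:
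\begin{enumerate}
\item $Z\in\fr t_\C$ for some maximal torus $\T$, and there is $N$ such that $|\mu(Z)|\geq(2+|\mu|)^{-N}$ for every weight $\mu$ of $\T$ with $\mu(Z)\neq0$;
\item $\re Z$ and $\im Z$ generate a subalgebra isomorphic to $\fr{su}(2)$, and either $Z$ is nilpotent or the corresponding subgroup of $G$ is isomorphic to $\mathrm{SO}(3)$.
\end{enumerate}
\end{thm}

The commuting case is the familiar diagonal one \cite{KMR, DKP}, and the three-dimensional case goes back to Rossi, Burns and Kohn \cite{Ros, Bur, Koh86}. What is new is that no other vector field has closed range. We do not treat \eqref{eq:comparison} in degrees $0<q<n$, and we do not decide closed range for general pseudoconvex structures of higher rank.

The main idea is to study the vector fields that annihilate a sequence of approximate solutions up to rapidly decreasing errors. They form a Lie algebra, up to errors of the same kind, and the expectation values of the solutions give a characteristic covector at which this algebra has a positive definite Levi form. Conversely, such a covector produces approximate solutions concentrated along a subgroup. Two ingredients are borrowed. The control of $\ol Z_k$ by a relation $\sum[Z_k,\ol Z_k]\in\fr v+\ol{\fr v}$ is due to Hill and Nacinovich \cite{HN} and was developed in \cite{AHNP, NP}. Testing an estimate on exponentials of a complex phase is H\"ormander's method \cite{Hor}, applied to CR complexes in \cite{AFN}. Brackets of complex vector fields may cost derivatives \cite{Koh05}, but on a compact group such a loss does not affect global regularity.

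The paper is organized as follows. In Section \ref{sec:prelim}, we fix the notation and state Theorem \ref{thm:estimate}, an estimate underlying Theorems \ref{thm:GH} and \ref{thm:top}. In Section \ref{sec:hull}, we study the pseudoconvex hull. Sections \ref{sec:sufficiency} and \ref{sec:necessity} prove that (DC) is sufficient and necessary for the estimate. In Section \ref{sec:proofs}, we deduce Theorems \ref{thm:GH} and \ref{thm:top} and Corollary \ref{cor:algebraic}. Section \ref{sec:closed} deals with closed range, and Section \ref{sec:example} contains the example.

\section{Preliminaries}\label{sec:prelim}

The inner product of $\fr g$ extends to a Hermitian product on $\fr g_\C$, with norm $|\cdot|$, and to a complex bilinear form $(\cdot,\cdot)$. Orthogonality always refers to the former. Covectors are extended complex linearly. The \emph{real part} of a subalgebra $\fr w$ is $\fr l=\fr w\cap\fr g$, so that $\fr w\cap\ol{\fr w}=\fr l_\C$. We write $\Sigma(\fr w)$ for the space of $\xi\in\fr g^*$ vanishing on $\fr w$. For such $\xi$ and for $Z\in\fr w$, the number $\Levi_\xi(Z)$ depends only on $Z$ modulo $\fr l_\C$.

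A \emph{weight} of a torus $S$ is a covector $\mu\in\fr s^*$ for which $\exp X\mapsto e^{i\mu(X)}$ is a character of $S$, denoted by $e^{i\mu}$. A \emph{character} of a Lie algebra is a linear form vanishing on all brackets. The letters $C$ and $c$ denote positive constants that may change from line to line.

In a finite-dimensional unitary representation of $G$, the adjoint of $Z\in\fr g_\C$ is $-\ol Z$. Hence a unit vector $u$ defines a real covector $\eta_u(Z)\doteq-i\langle Zu,u\rangle$, and
\begin{equation}\label{eq:levi}
\Levi_{\eta_u}(Z)=\|\ol Zu\|^2-\|Zu\|^2 .
\end{equation}
We set $\|\fr wu\|\doteq\max\{\|Wu\|:W\in\fr w,\ |W|\leq1\}$.

If $(\pi,V_\pi)$ is irreducible, let $\langle\pi\rangle^2-1\geq0$ be its Casimir eigenvalue. Then $\|Zu\|\leq\langle\pi\rangle|Z|\|u\|$ and $\dim V_\pi\leq C\langle\pi\rangle^C$. By the Peter--Weyl theorem, $L^2(G)$ is an orthogonal sum of spaces $\mathcal E_\pi$, on which left-invariant vector fields act as on $\dim V_\pi$ copies of $V_\pi$. The Sobolev norm $\|\cdot\|_k$ equals $\langle\pi\rangle^k\|\cdot\|_0$ on $\mathcal E_\pi$. We recall from \cite{Ara19} that $\dext'_0$ has closed range if and only if there is $N$ such that
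\begin{equation}\label{eq:closed}
\|\fr vu\|\geq(2\langle\pi\rangle)^{-N}\|u\|
\end{equation}
for every irreducible $\pi$ and every $u\in V_\pi$ orthogonal to the vectors annihilated by $\fr v$.

To treat both ends of the complex at once, let $s$ be a unit vector in a unitary representation $E$, chosen in one of two ways:
\begin{enumerate}
\item[(I)] $E=\C$ is trivial and $s=1$;
\item[(II)] $E=\Wedge^n\fr g_\C$ and $s$ spans $\Wedge^n\fr v$.
\end{enumerate}
Let $\fr q\subset\fr g_\C$ be the stabilizer of the line $\C s$, and define a character $\chi$ of $\fr q$ by $Ws=\chi(W)s$. In case (I), $\fr q=\fr g_\C$ and $\chi=0$. In case (II), $\fr q$ is the normalizer of $\fr v$ and $\chi(W)=\operatorname{tr}(\ad_W|_{\fr v})$. In both cases, $\fr q=\fr g_\C$ implies that $s$ is $G$-invariant, because $\chi$ then vanishes on $[\fr g,\fr g]$ and on the center. Given a basis $Z_1,\dots,Z_n$ of $\fr v$, we set
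\[
D\doteq\bigl(Z_1+\chi(Z_1),\dots,Z_n+\chi(Z_n)\bigr).
\]

\begin{thm}\label{thm:estimate}
In each of the cases (I) and (II), the following are equivalent:
\begin{enumerate}
\item the family of subalgebras $\fr w$ with $\fr v\subset\fr w\subset\fr q$ satisfies (DC);
\item there is $N$ such that $\|Du\|\geq(2\langle\pi\rangle)^{-N}\|u\|$ for every nontrivial irreducible $\pi$ and every $u\in V_\pi$;
\item there are $C,N$ such that $\|f\|_1\leq C(\|Df\|_N+\|f\|_0)$ for all $f\in\Cinf(G)$.
\end{enumerate}
\end{thm}

The implication $(2)\Rightarrow(3)$ follows from the Peter--Weyl theorem. We prove $(1)\Rightarrow(2)$ in Section \ref{sec:sufficiency} and $(3)\Rightarrow(1)$ in Section \ref{sec:necessity}.

\section{The pseudoconvex hull}\label{sec:hull}

We first justify the procedure described in the introduction.

\begin{lem}\label{lem:hull}
There is a smallest pseudoconvex subalgebra $\hull$ containing $\fr v$. Moreover, there are $C,\theta>0$ such that
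\begin{equation}\label{eq:holder}
\|\hull u\|\leq C\lambda^C\|\fr vu\|^\theta
\end{equation}
for every unit vector $u$ in a finite-dimensional unitary representation in which each $Z\in\fr g_\C$ has operator norm at most $\lambda|Z|$, with $\lambda\geq1$.
\end{lem}

\begin{proof}
Suppose that a subalgebra $\fr w$ is not pseudoconvex, and let $\fr n\neq0$ be the orthogonal complement of $\fr w\cap\ol{\fr w}$ in $\fr w$. The convex hull of $\{-i[Z,\ol Z]:Z\in\fr n,\ |Z|=1\}$ is compact. It meets $\fr g\cap(\fr w+\ol{\fr w})$, since otherwise a separating functional would have a multiple in $P(\fr w)$. So there are nonzero $Z_1,\dots,Z_m\in\fr n$ with
\begin{equation}\label{eq:relation}
\textstyle\sum_k[Z_k,\ol Z_k]\in\fr w+\ol{\fr w}.
\end{equation}
Let $\fr w'\supsetneq\fr w$ be generated by $\fr w$ and the $\ol Z_k$. If $\fr p\supset\fr w$ is pseudoconvex and $\xi\in P(\fr p)$, then $\sum\Levi_\xi(Z_k)=0$, so each $Z_k$ lies in $\fr p\cap\ol{\fr p}$. Hence $\fr p\supset\fr w'$. Starting from $\fr v$, finitely many such steps lead to a pseudoconvex subalgebra that is contained in every pseudoconvex subalgebra containing $\fr v$.

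By \eqref{eq:levi} and \eqref{eq:relation}, we have $\sum\|\ol Z_ku\|^2\leq C\|\fr wu\|^2+C\|\fr wu\|\leq C\lambda\|\fr wu\|$. Also,
\begin{equation}\label{eq:bracket}
\|[W,W']u\|\leq\lambda\bigl(|W|\,\|W'u\|+|W'|\,\|Wu\|\bigr).
\end{equation}
Therefore $\|\fr w'u\|\leq C\lambda^C\|\fr wu\|^{1/2}$, and \eqref{eq:holder} follows by iteration.
\end{proof}

The next two lemmas remove the arithmetic from the algebraic case. We use the following facts \cite[\S7]{Bor}. The derived algebra of any subalgebra is algebraic, and so are intersections of algebraic subalgebras and the subalgebras they generate. If $K\subset G$ is closed and connected, an algebraic ideal of $\fr k_\C$ is the sum of a semisimple ideal and the Lie algebra of a central subtorus, so it is invariant under conjugation.

\begin{lem}\label{lem:algebraic}
If $\fr v$ is algebraic, then so is $\hull$.
\end{lem}

\begin{proof}
Write $\fr w=\hull$, let $\fr l$ be its real part, and take $\xi\in P(\fr w)$. The closure $K$ of the subgroup generated by $\exp\fr l$ normalizes $\fr w$, and $[\fr k,\fr k]=[\fr l,\fr l]$. If $Z\in\fr w\cap\fr k_\C$, then $[Z,\ol Z]\in\fr w$, so $\Levi_\xi(Z)=0$ and $Z\in\fr l_\C$. Thus $\fr w\cap\fr k_\C=\fr l_\C$.

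The subalgebra $\fr a\doteq\fr v+[\fr w,\fr w]$ is algebraic. The null space of $\Levi_\xi$ on $\fr a$ is $\fr a\cap\fr l_\C=\fr a\cap\fr k_\C$. This is algebraic and contains $[\fr k,\fr k]$, so it is an algebraic ideal of $\fr k_\C$, and hence it lies in $\fr a\cap\ol{\fr a}$. It follows that $\fr a$ is pseudoconvex, and $\fr a=\fr w$ by minimality.
\end{proof}

\begin{lem}\label{lem:fails}
Let $\fr w\neq\fr g_\C$ be pseudoconvex, and suppose that its real part $\fr l$ is the Lie algebra of a closed subgroup, as is the case when $\fr w$ is algebraic. Then no family containing $\fr w$ satisfies (DC).
\end{lem}

\begin{proof}
The covectors whose Levi form is positive definite on $\fr w/\fr l_\C$ form a nonempty open cone $\Gamma$ in $\Sigma(\fr w)$, and $\Sigma(\fr w)\neq0$. Let $S$ be a maximal torus of $N_G(\fr w)$. If $X=Z+\ol Z\in\fr s$ with $Z\in\fr w$, then $[Z,\ol Z]=[Z,X]\in\fr w$, which forces $Z\in\fr l_\C$. Therefore restriction maps $\Sigma(\fr w)$ onto the annihilator of $\fr s\cap\fr l$ in $\fr s^*$. Since $\fr s\cap\fr l$ is the Lie algebra of a subtorus, rational multiples of weights are dense in this annihilator. So some nonzero $\xi\in\Gamma$ restricts to a weight. Its large integer multiples lie in $P(\fr w)$ and violate (DC).
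\end{proof}

\section{From approximate solutions to pseudoconvex subalgebras}\label{sec:sufficiency}

In this section, we prove the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:estimate}. Assume that (2) fails. For each $j$, there are then a nontrivial irreducible $\pi_j$ and a unit vector $u_j\in V_{\pi_j}$ with $\|Du_j\|<(2\langle\pi_j\rangle)^{-j}$. Set
\[
\lambda_j\doteq j+\langle\pi_j\rangle,\qquad\psi_j\doteq u_j\otimes s\in V_{\pi_j}\otimes E.
\]
A sequence is \emph{negligible} if it is $O(\lambda_j^{-N})$ for every $N$, and $\eps$ stands for any such sequence. From now on we omit the index $j$, take it large, and pass to subsequences freely. Constants and exponents do not depend on $j$.

The space $V_\pi\otimes E$ has dimension at most $\lambda^C$, and each $W\in\fr g_\C$ acts on it with norm at most $C\lambda|W|$. For $Z\in\fr v$ we have $Z\psi=((Z+\chi(Z))u)\otimes s$, so $\|\fr v\psi\|$ is negligible.

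The first step is to find a subalgebra that serves as the annihilator of $\psi$. It depends on $j$ in general.

\begin{lem}\label{lem:annihilator}
There are $a>0$ and subalgebras $\fr v\subset\fr w\subset\fr q$, with real part $\fr l$, such that
\begin{equation}\label{eq:gap}
\|\fr w\psi\|\leq\eps,\qquad\|X\psi\|\geq\lambda^{-a}|X|\quad\text{for }X\in\fr g,\ X\perp\fr l .
\end{equation}
\end{lem}

\begin{proof}
Consider the complex linear map $W\mapsto W\psi$ on $\fr g_\C$, and the real linear map obtained by restricting it to $\fr g$. Along a subsequence, each of their singular values is either negligible or at least $\lambda^{-a}$, for a fixed $a$. Let $A\subset\fr g_\C$ and $R\subset\fr g$ be spanned by the singular vectors of the first kind. We may assume that their dimensions are constant. Then $\|W\psi\|\leq\eps|W|$ on $A$ and on $R$, while
\begin{equation}\label{eq:svd}
\|W\psi\|\geq\lambda^{-a}\dist(W,A)\ \ (W\in\fr g_\C),\qquad\|X\psi\|\geq\lambda^{-a}\dist(X,R)\ \ (X\in\fr g).
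\end{equation}
By \eqref{eq:svd}, the unit vectors of $\fr v$ and of $R$ are at negligible distance from $A$. By \eqref{eq:bracket}, the same is true of the brackets of unit vectors of $A$. Projecting $W\psi=Wu\otimes s+u\otimes Ws$ onto $V_\pi\otimes s^\perp$ gives
\[
\|W\psi\|\geq\dist(Ws,\C s)\geq c\dist(W,\fr q),
\]
so the unit vectors of $A$ are at negligible distance from $\fr q$.

Identify a subspace $A$ with its orthogonal projection $p_A$, and write $p_A^\perp=1-p_A$. The pairs $(A,R)$ of the given dimensions then form a compact real algebraic set. On it, consider the polynomial
\[
\Phi(A,R)\doteq\bigl\|p_A^\perp[p_A\,\cdot\,,p_A\,\cdot\,]\bigr\|^2+\|p_A^\perp p_{\fr v}\|^2+\|p_A^\perp p_{R_\C}\|^2+\|p_{\fr q}^\perp p_A\|^2,
\]
where the norms are Hilbert--Schmidt norms. We have shown that $\Phi$ is negligible along our sequence. By compactness, $\Phi$ has zeros. The {\L}ojasiewicz inequality \cite[\S2.6]{BCR} bounds the distance to the zero set by $C\Phi^\theta$ for some $\theta>0$. Hence $(A,R)$ is at negligible distance from a zero $(\fr w,\fr l)$ of $\Phi$.

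This means that $\fr w$ is a subalgebra with $\fr v\subset\fr w\subset\fr q$ and that $\fr l\subset\fr w\cap\fr g$. After increasing $a$, we obtain \eqref{eq:gap}. Finally, \eqref{eq:gap} shows that no nonzero vector of $\fr w\cap\fr g$ is orthogonal to $\fr l$, so $\fr l=\fr w\cap\fr g$.
\end{proof}

Let $\fr n$ be the orthogonal complement of $\fr l_\C$ in $\fr w$. If $Z=X+iY\in\fr n$, then $X,Y\perp\fr l$ and $\|Z\psi\|^2+\|\ol Z\psi\|^2=2\|X\psi\|^2+2\|Y\psi\|^2$. By \eqref{eq:gap},
\begin{equation}\label{eq:conj}
\|\ol Z\psi\|\geq\lambda^{-a}|Z|,\qquad Z\in\fr n .
\end{equation}
Since $\|\ol Z\psi\|\leq C\lambda|Z+\ol Z|+\eps|Z|$, we also get
\begin{equation}\label{eq:angle}
|Z|\leq\lambda^C|Z+\ol Z|,\qquad Z\in\fr n .
\end{equation}

The second step is to find an integral covector that is almost characteristic. Let $S$ be a maximal torus of $N_G(\fr w)$.

\begin{lem}\label{lem:covector}
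There is $\eta\in\fr g^*$ such that $\eta|_{\fr s}$ is a weight of $S$ and
\[
\lambda^{-C}\leq|\eta|\leq\lambda^C,\qquad\bigl|\,\eta|_{\fr w}\bigr|\leq\eps,\qquad\Levi_\eta(Z)\geq\lambda^{-C}|Z|^2\quad\text{for }Z\in\fr n .
\]
\end{lem}

\begin{proof}
Decompose $\psi=\sum\psi_\mu$ into weight vectors of $S$. We have $\psi_\mu=\int_Se^{-i\mu}(t)\,t\psi\,dt$, and $S$ preserves $\fr w$, so $\|\fr w\psi_\mu\|\leq\|\fr w\psi\|\leq\eps$ for all $\mu$. Let $I$ be the set of $\mu$ with $\|\psi_\mu\|\geq\lambda^{-b}$, and let $\psi'\doteq\sum_{\mu\in I}\psi_\mu$. There are at most $\lambda^C$ weights, so we can fix $b$ so large that
\begin{equation}\label{eq:tail}
\|W(\psi-\psi')\|\leq\tfrac12\lambda^{-a}|W|,\qquad W\in\fr g_\C .
\end{equation}
For $\mu\in I$, let $\eta_\mu$ be the covector defined by the unit vector $\psi_\mu/\|\psi_\mu\|$. It has norm at most $C\lambda$, restricts to $\mu$ on $\fr s$, and is negligible on $\fr w$. By \eqref{eq:levi} and $\|\psi_\mu\|\leq1$,
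\[
\Levi_{\eta_\mu}(Z)\geq\|\ol Z\psi_\mu\|^2-\eps|Z|^2,\qquad Z\in\fr w .
\]
We distinguish three cases.

If $\fr n\neq0$, take $\eta\doteq\sum_{\mu\in I}\eta_\mu$. For $Z\in\fr n$, \eqref{eq:conj} and \eqref{eq:tail} give
\[
\Levi_\eta(Z)\geq|I|^{-1}\|\ol Z\psi'\|^2-\eps|Z|^2\geq\lambda^{-C}|Z|^2 .
\]
This also yields the lower bound for $|\eta|$.

Suppose that $\fr n=0$ and $\fr s\not\subset\fr l$. Since $\fr l$ is an ideal in the Lie algebra of $N_G(\fr w)$, we have $\fr s=(\fr s\cap\fr l)\oplus(\fr s\cap\fr l^\perp)$. Take a unit vector $X\in\fr s\cap\fr l^\perp$. By \eqref{eq:gap} and \eqref{eq:tail}, $\|X\psi'\|\geq\frac12\lambda^{-a}$. So $|\mu(X)|\geq\frac12\lambda^{-a}$ for some $\mu\in I$, and we take $\eta\doteq\eta_\mu$.

Finally, suppose that $\fr n=0$ and $\fr s\subset\fr l$. If $\fr l=\fr g$, then $\fr q=\fr g_\C$, the vector $s$ is invariant, and the Casimir eigenvalue of $\pi$ is negligible. This is impossible, as $\pi$ is nontrivial. Hence $\fr l\neq\fr g$, and we take for $\eta$ any unit covector vanishing on $\fr l$.
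\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:estimate}]
Let $\eta'$ be the orthogonal projection of $\eta$ onto $\Sigma(\fr w)$. A unit vector of $\fr g\cap(\fr w+\ol{\fr w})$ has the form $X+Z+\ol Z$ with $X\in\fr l$, $|X|\leq1$ and $Z\in\fr n$, and $|Z|\leq\lambda^C$ by \eqref{eq:angle}. Thus $\eta$ is negligible on this subspace, that is, $|\eta-\eta'|\leq\eps$.

Set $\xi\doteq m\eta'$ with $m=\lceil\lambda^M\rceil$, where $M$ is large and fixed. By Lemma \ref{lem:covector}, $\xi\in P(\fr w)$ and $\lambda\leq|\xi|\leq\lambda^C$. Moreover, $\xi|_{\fr s}$ differs from the weight $m\eta|_{\fr s}$ by a negligible amount. So the inequality in Definition \ref{dfn:DC} fails for every $N$ once $j$ is large.
\end{proof}

\section{Construction of approximate solutions}\label{sec:necessity}

We now prove the implication $(3)\Rightarrow(1)$. The subalgebras that violate (DC) may vary, so we need a complex phase whose estimates depend only on $|\xi|$.

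\begin{lem}\label{lem:phase}
There is $a>0$, depending only on $\fr g$ and its inner product, with the following property. Let $\fr w$ be a subalgebra with real part $\fr l$, and let $\xi\in P(\fr w)$ with $r\doteq|\xi|\geq2$. Let $\fr k\subset\fr g$ be a subalgebra with $[\fr k,\fr k]\subset\fr l\subset\fr k$ and $[\fr k,\fr w]\subset\fr w$, and set $\fr u\doteq\fr w+\fr k_\C$. Then, on $\{\exp X:|X|<r^{-a}\}\subset G_\C$, there are a holomorphic function $F$ and a holomorphic $\fr u$-valued map $U$ such that:
\begin{enumerate}
\item $F(e)=0$, $U(e)=0$, $dF(e)=\xi$, and $|F|,|U|\leq1$;
\item $WF=\xi(W)$ and $W(\omega\circ U)=\omega(W)$ for all $W\in\fr u$ and all characters $\omega$ of $\fr u$;
\item $\im F(\exp Y)\geq|Y|^2/32$ for $Y\in\fr g$ with $Y\perp\fr k$ and $|Y|<r^{-a}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[\fr u,\fr u]\subset\fr w$, so $\xi$ is a character of $\fr u$. For $Z=W+B$ with $W\in\fr w$ and $B\in\fr k_\C$,
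\[
\Levi_\xi(Z)=\Levi_\xi(W)\geq\dist(W,\fr l_\C)^2\geq\dist(Z,\fr k_\C)^2 .
\]
Let $\fr n$ be the orthogonal complement of $\fr k_\C$ in $\fr u$, and let $\fr r$ be that of $\fr g\cap(\fr u+\ol{\fr u})$ in $\fr g$. For $Z\in\fr n$ and $Z'\in\fr u$,
\[
|Z|^2\leq\Levi_\xi(Z)=-i\,\xi([Z,\ol Z+Z'])\leq Cr\,|Z|\,|\ol Z+Z'| .
\]
Therefore $\fr g_\C=\ol{\fr n}\oplus\fr r_\C\oplus\fr u$, and the three projections have norm at most $Cr$.

Write $g=\exp(A+T)\exp U$ with $A\in\ol{\fr n}$, $T\in\fr r_\C$ and $U\in\fr u$, and set $X=A+T+U$. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{eq:BCH}
\log g=X+\tfrac12[A+T,U]+O(r^3|X|^3),\qquad|X|\leq c/r .
\end{equation}
By the inverse function theorem, $A$, $T$ and $U$ are holomorphic functions of $g$ for $|\log g|<cr^{-2}$, and $|X|\leq2|\log g|$ there. For a constant $M$ to be chosen, define
\[
F\doteq\xi(A+T+U)+iMr^2(T,T).
\]
Property (1) holds for large $a$. Right multiplication by $\exp W$, with $W\in\fr u$ small, leaves $A$ and $T$ unchanged and replaces $U$ by $U+W$ modulo $[\fr u,\fr u]$. This gives (2).

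A real vector $Y\perp\fr k$ has the form $Z+\ol Z+t$ with $Z\in\fr n$ and $t\in\fr r$. At $g=\exp Y$, \eqref{eq:BCH} gives
\[
X=Y+\tfrac12[Z,\ol Z+t]+O(r^C|Y|^3),\qquad T=t+O(r^C|Y|^2).
\]
Since $\xi(Y)$ is real, we obtain
\begin{equation}\label{eq:hessian}
\im F(\exp Y)=\tfrac12\Levi_\xi(Z)+\tfrac12\im\xi([Z,t])+Mr^2|t|^2+O(r^C|Y|^3).
\end{equation}
We have $|\xi([Z,t])|\leq C_0r|Z||t|$. With $M=1+C_0^2$, the quadratic terms add up to at least $\frac14|Z|^2+|t|^2\geq\frac1{16}|Y|^2$. So (3) holds for large $a$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{thm:estimate}]
Assume that (DC) fails. For each $j$, there are $\fr v\subset\fr w\subset\fr q$, a maximal torus $S$ of $N_G(\fr w)$, a weight $\mu$ of $S$, and $\xi\in P(\fr w)$, such that
\[
r\doteq|\xi|\geq j,\qquad\bigl|\,\xi|_{\fr s}-\mu\,\bigr|<r^{-j}.
\]
In this proof, \emph{negligible} means $O(r^{-N})$ for every $N$. We take $j$ large, and constants do not depend on it.

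\emph{Step 1: a closed subgroup.} Let $H\subset G$ be the subgroup preserving $\fr w$ and the line $\C s$. A maximal torus of $H$ is conjugate in $N_G(\fr w)$ to a subtorus of $S$, and $P(\fr w)$ is invariant under $N_G(\fr w)$. After conjugating $S$, $\mu$, $\xi$ and restricting $\mu$, we may therefore assume instead that $S$ is a maximal torus of $H$.

The real part $\fr l$ of $\fr w$ is an ideal of $\fr h$, so its center lies in $\fr s$. Let $L'$ be the compact connected subgroup with Lie algebra $[\fr l,\fr l]$, and set $K\doteq SL'$. Then $\fr k$ satisfies the hypotheses of Lemma \ref{lem:phase}, and $\fr u\subset\fr q$.

The group $H$ is an isotropy group for the action of $G$ on the product of a Grassmannian of $\fr g_\C$ and the projective space of $E$. A smooth action of a compact group on a compact manifold has finitely many orbit types \cite[Chapter IV]{Bre}. Since $\fr h$ has finitely many semisimple ideals, the pairs $(S,L')$ fall into finitely many conjugacy classes. In particular, $(Y,k)\mapsto\exp(Y)k$, with $Y\in\fr k^\perp$ and $k\in K$, parametrizes a tubular neighborhood of $K$ of fixed radius, with uniform bounds.

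The group $S\cap L'$ is a maximal torus of $L'$. As $\xi$ vanishes on $\fr l$, the restriction of $\mu$ to this torus is a negligible weight, hence zero by the finiteness just proved. Thus $e^{i\mu}$ extends to a character of $K$ that is trivial on $L'$, and $|\xi|_{\fr k}-\mu|$ is negligible. Let $\kappa$ be the character by which $K$ acts on $\C s$. Its differential is $\chi|_{\fr k}$.

\emph{Step 2: the test functions.} Take $a$, $F$ and $U$ from Lemma \ref{lem:phase}, and set
\[
m\doteq\lceil r^{2a+1}\rceil,\qquad h\doteq\exp\bigl(imF-\chi(U)\bigr).
\]
Then $(W+\chi(W))h=0$ for $W\in\fr w$, and $h(x\exp B)=h(x)e^{im\xi(B)-\chi(B)}$ for small $B\in\fr k$. Moreover, $|h(\exp Y)|\leq Ce^{-m|Y|^2/32}$ for $Y\in\fr k^\perp$ with $|Y|<r^{-a}$. Fix a smooth function $\phi$ on $\R$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. Define $f\in\Cinf(G)$, supported in the tubular neighborhood, by
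\[
f(\exp(Y)k)\doteq\phi(r^a|Y|)\,h(\exp Y)\,e^{im\mu}(k)\,\kappa(k)^{-1}.
\]
For small $B\in\fr k$, this reads
\[
f(\exp Y\exp B)=\phi(r^a|Y|)\,e^{im(\mu-\xi)(B)}\,h(\exp Y\exp B).
\]
When $W+\chi(W)$ is applied, only the derivatives of the first two factors survive. Where $\phi'(r^a|Y|)\neq0$, we have $m|Y|^2\geq r/16$. Hence, at the points $\exp Y$,
\[
|(W+\chi(W))f|\leq C|W|\bigl(r^ae^{-cr}+m\,\bigl|\,\xi|_{\fr k}-\mu\,\bigr|\bigr),\qquad W\in\fr w .
\]
The same bound holds everywhere, because $f$ transforms by a unitary character under right translation by $K$, and $K$ preserves $\fr w$ and $\chi$. So $\|Df\|_0$ is negligible.

\emph{Step 3: failure of the estimate.} Cauchy's inequalities for $F$ and $U$ give $\|f\|_k\leq C_kr^{C_k}$ for every $k$. They also give $|f|\geq c$ for $|Y|\leq r^{-C}$, so $\|f\|_0\geq r^{-C}$. Since $\|Df\|_N^2\leq\|Df\|_0\|Df\|_{2N}$, the quotient $\|Df\|_N/\|f\|_0$ is negligible for every $N$.

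If (3) held, the functions $f/\|f\|_0$ would be bounded in the norm $\|\cdot\|_1$. Pass to a subsequence along which either $K=G$ or $K\neq G$. In the first case, $f$ is a character of $G$ whose differential tends to infinity, a contradiction. In the second case, the measure of the support of $f$ tends to zero. Then $f/\|f\|_0$ tends weakly to zero in $L^2(G)$, which contradicts Rellich's theorem.
\end{proof}

\section{Global hypoellipticity and top-degree cohomology}\label{sec:proofs}

In this section, (1), (2) and (3) refer to the conditions of Theorem \ref{thm:estimate}.

\begin{proof}[Proof of Theorem \ref{thm:GH}]
We use case (I), in which (1) is condition (c). By \eqref{eq:closed}, (b) is equivalent to (2). If (2) holds and $Df$ is smooth, the components of $f$ in the spaces $\mathcal E_\pi$ decrease rapidly, so (a) holds. Conversely, if (a) holds, the Fr\'echet space $\{f\in L^2(G):Df\text{ is smooth}\}$ consists of smooth functions. The closed graph theorem then gives (3).
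\end{proof}

\begin{rmk}\label{rmk:squares}
Let $W_1,\dots,W_m\in\fr g_\C$ be arbitrary, and let $\fr v$ be the subalgebra they generate. If $\sum W_k^*W_k$ is globally hypoelliptic, then clearly so is $\fr v$. Conversely, (2) and \eqref{eq:bracket} give $\sum\|W_ku\|^2\geq(2\langle\pi\rangle)^{-N}\|u\|^2$ for some $N$ and all nontrivial $\pi$. Thus $\sum W_k^*W_k$ is globally hypoelliptic if and only if $\fr v$ satisfies condition (c) of Theorem \ref{thm:GH}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:top}]
We use case (II), in which (1) is condition (c). Let $\tau$ span $\Wedge^n\fr v^*$. Every $(n-1)$-form can be written as $w=\sum w_k\,\iota_{Z_k}\tau$, and Cartan's formula gives
\[
\dext'w=\textstyle\sum_k\bigl(Z_kw_k-\chi(Z_k)w_k\bigr)\tau .
\]
So the transpose of $\dext'_{n-1}$ with respect to the Haar measure is $-D$.

Assume (c), and hence (2). For each nontrivial $\pi$, the operator $\dext'_{n-1}$ is surjective on forms with coefficients in $\mathcal E_\pi$, with a right inverse of norm at most $C(2\langle\pi\rangle)^N$. Therefore $h\tau$ is exact whenever $h\in\Cinf(G)$ has mean zero. This proves (b), and (b) clearly implies (a).

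Assume (a), and choose a finite-dimensional space $\mathcal F\subset\Cinf(G)$ such that $\mathcal F\tau$ complements the range of $\dext'_{n-1}$. By the open mapping theorem, there are $C$ and $N$ such that every $h\in\Cinf(G)$ can be written as
\[
h\tau=\dext'w+h_0\tau,\qquad h_0\in\mathcal F,\qquad\|w\|_0+\|h_0\|_0\leq C\|h\|_N .
\]
All norms on $\mathcal F$ are equivalent, so $|\int fh|\leq C(\|Df\|_0+\|f\|_{-N-1})\|h\|_N$. It follows that $\|f\|_{-N}\leq C(\|Df\|_0+\|f\|_{-N-1})$. Since $D$ commutes with the Laplacian of $G$, we may shift all Sobolev exponents by $N+1$. This gives (3), and hence (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebraic}]
If $\hull=\fr g_\C$, the only pseudoconvex subalgebra containing $\fr v$ is $\fr g_\C$, and $P(\fr g_\C)=\{0\}$. So (DC) holds trivially, and Theorem \ref{thm:GH} applies.

If $\fr v$ is not an ideal of $\hull$, it is not an ideal of any pseudoconvex subalgebra. By Theorem \ref{thm:top}, $H^n(G,\fr v)\cong H^n(\fr v)$. If this space were nonzero, we would have $\chi|_{\fr v}=0$ in case (II), that is, $\fr v$ would annihilate $s$. By \eqref{eq:holder}, so would $\hull$, which would then normalize $\fr v$. Hence $H^n(G,\fr v)=0$.

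Now let $\fr v\neq\fr g_\C$ be algebraic. If $\hull\neq\fr g_\C$, then no family containing $\hull$ satisfies (DC), by Lemmas \ref{lem:algebraic} and \ref{lem:fails}. Both converses follow in this case. It remains to note that $\fr v$ cannot be an ideal of $\hull=\fr g_\C$. Indeed, an algebraic ideal of $\fr g_\C$ is essentially real, so it equals its own hull.
\end{proof}

\section{Closed range}\label{sec:closed}

The hull reduces the closed range problem in the first degree to pseudoconvex structures. When $\hull$ is essentially real, this is the setting of \cite{AFJR}.

\begin{prp}\label{prp:reduction}
The structures $\fr v$ and $\hull$ have the same global solutions, and $\dext'_0$ has closed range for $\fr v$ if and only if it has closed range for $\hull$.
\end{prp}

\begin{proof}
For unit vectors $u\in V_\pi$, Lemma \ref{lem:hull} gives $\|\fr vu\|\leq\|\hull u\|\leq C\langle\pi\rangle^C\|\fr vu\|^\theta$. So the two algebras annihilate the same vectors, and \eqref{eq:closed} holds for one if and only if it holds for the other.
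\end{proof}

For pseudoconvex CR structures, closed range turns the positivity of the Levi form into a global convexity property.

\begin{prp}\label{prp:convex}
Suppose that $\fr v\cap\ol{\fr v}=0$, that $\xi\in\Sigma(\fr v)$ has a positive definite Levi form on $\fr v$, and that $\dext'_0$ has closed range. Let $V\subset G_\C$ be the connected subgroup with Lie algebra $\fr v$. Then $V\cap G=\{e\}$. Moreover, $\xi(Y)\geq0$ whenever $k\exp(iY)\in V$ with $k\in G$ and $Y\in\fr g$.
\end{prp}

\begin{proof}
After scaling $\xi$, we may apply Lemma \ref{lem:phase} with $\fr w=\fr v$ and $\fr k=0$. Let $\phi$ be a cutoff function equal to $1$ near $e$ and supported in the domain of $F$. Set $f_m\doteq c_m\phi e^{imF}$, where $c_m=O(m^C)$ is chosen so that $\|f_m\|_0=1$. As $m\to\infty$, we have $\dext'f_m\to0$ in $\Cinf$ and $\|f_m\|_1=O(m)$. Also, $|f_m|^2$ tends to the Dirac measure at $e$, and therefore
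\begin{equation}\label{eq:limit}
\frac1{im}\langle Yf_m,f_m\rangle\to(YF)(e)=\xi(Y),\qquad Y\in\fr g .
\end{equation}
Since the range is closed, the open mapping theorem provides solutions $g_m$ with $\|f_m-g_m\|_1\to0$. Truncating their Fourier series, we may assume that each $g_m$ lies in a finite sum of the spaces $\mathcal E_\pi$. Both limits remain valid with $g_m$ in place of $f_m$.

On such a finite sum, the action of $G$ by right translations extends to $G_\C$, and $V$ fixes $g_m$. If $k\in V\cap G$, the Dirac measure at $e$ is then invariant under $k$, so $k=e$. If $k\exp(iY)\in V$, then $\|\exp(iY)g_m\|_0=\|g_m\|_0$. The operator $iY$ is self-adjoint and $e^{2x}\geq1+2x$, so $\langle iYg_m,g_m\rangle\leq0$. By \eqref{eq:limit}, $\xi(Y)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Suppose first that $[Z,\ol Z]=0$, so that $Z\in\fr t_\C$ for some maximal torus $\T$. Then $Z$ is diagonal in an orthonormal basis of $V_\pi$, with eigenvalues $i\mu(Z)$. The weights of $\pi$ satisfy $|\mu|\leq\langle\pi\rangle$, and each weight of $\T$ occurs in some $\pi$ with $\langle\pi\rangle\leq C(1+|\mu|)$. So \eqref{eq:closed} is equivalent to the inequality in (1).

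Now suppose that $[Z,\ol Z]\neq0$. The vector $i[Z,\ol Z]$ is real and orthogonal to $\re Z$ and $\im Z$, so these three vectors span a three-dimensional space $\fr a\subset\fr g$. The covectors $\xi\in\Sigma(\C Z)$ with $\Levi_\xi(Z)>0$ form an open half-space, whose boundary is the annihilator of $\fr a$.

Assume that the range is closed, and write $\exp(zZ)=k(z)\exp(iY(z))$ for $z\in\C$. By Proposition \ref{prp:convex}, $\xi(Y(z))\geq0$ for all $\xi$ in the closed half-space. Its boundary is a linear subspace, so $Y(z)\in\fr a$. For small $z$,
\[
2iY(z)=\log\bigl(\exp(-\ol z\ol Z)\exp(zZ)\bigr),
\]
and the coefficient of $z^2\ol z$ on the right is $-\frac1{12}[Z,[Z,\ol Z]]$. This vector and its conjugate therefore lie in $\fr a_\C$. So $\fr a$ is a non-abelian three-dimensional subalgebra of $\fr g$, that is, $\fr a\cong\fr{su}(2)$. If the corresponding subgroup is $\mathrm{SU}(2)$ and $Z$ is not nilpotent, then $\exp(\C Z)$ is a Cartan subgroup of $\mathrm{SL}(2,\C)$. It contains $-1\in G$, which contradicts Proposition \ref{prp:convex}. This proves (2).

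Conversely, assume (2). By \eqref{eq:closed}, it suffices to bound from below the nonzero singular values of $Z$ in the irreducible representations of the three-dimensional subgroup. If $Z$ is nilpotent, it is conjugate under this subgroup to a multiple of the raising operator, and the bound is clear.

Otherwise the subgroup is $\mathrm{SO}(3)$, and $Z\in\fr{so}(3,\C)$ annihilates a point $p$ of the quadric $Q=\{z\in\C^3:z_1^2+z_2^2+z_3^2=1\}$. This point is not real, because $[Z,\ol Z]\neq0$. The map $g\mapsto gp$ identifies $\mathrm{SO}(3)$ with the boundary of $\{z\in Q:|z|<|p|\}$, and $Z$ with the tangential Cauchy--Riemann operator $\ol\partial_b$. By Kohn's theorem \cite{Koh86}, $\ol\partial_b$ has closed range in $L^2$ on the boundary of a smooth, relatively compact, pseudoconvex domain in a Stein manifold. This gives the required uniform bound.
\end{proof}

\section{A globally hypoelliptic structure with singular local solutions}\label{sec:example}

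Let $G=\mathrm{SO}(5)\times\mathrm{SO}(3)$. Let $\alpha,\beta$ be orthogonal short roots of the first factor, so that $\alpha+\beta$ is a long root, and let $\gamma$ be a root of the second factor. For each root $\delta$, choose a root vector $E_\delta$ with $[E_\delta,\ol E_\delta]=-H_\delta$, where $H_\delta$ is the coroot. Set
\[
\fr m\doteq\ker(\beta-\gamma)\subset\fr t_\C,\qquad\fr n\doteq\operatorname{span}_\C\{E_{\alpha+\beta},\ E_\beta+\tfrac12E_\gamma\},\qquad\fr v\doteq\fr m\oplus\C E_\alpha\oplus\fr n .
\]
Then $\fr v$ is an algebraic subalgebra, being the semidirect sum of the Lie algebra of a subtorus and a subalgebra of nilpotent elements.

\begin{prp}
The structure $\fr v$ is globally hypoelliptic and $H^5(G,\fr v)=0$. However, it has a continuous local solution that is not smooth. In particular, it is neither hypoelliptic nor hypocomplex.
\end{prp}

\begin{proof}
Since $H_\alpha\in\fr m$, the hull contains $\ol E_\alpha$. It then contains $[\ol E_\alpha,E_{\alpha+\beta}]$, which is a nonzero multiple of $E_\beta$, and hence also $E_\gamma$. Since $H_\beta+H_\gamma\in\fr m$, it contains $\ol E_\beta$ and $\ol E_\gamma$. These vectors generate $\fr g_\C$, so $\hull=\fr g_\C$. As $\fr v$ is not an ideal, the first two claims follow from Corollary \ref{cor:algebraic}.

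Let $L$ be the connected subgroup with $\fr l_\C=\fr m\oplus\C E_\alpha\oplus\C\ol E_\alpha$, and let $\xi\doteq-i(\beta-\gamma)$, extended by zero on the root spaces. This covector is real and $L$-invariant, and it vanishes on $\fr v$ and on $\fr l$. Its Levi form is diagonal in the given basis of $\fr n$, with entries $1$ and $3/2$.

Let $\fr r\subset\fr g$ be the orthogonal complement of $\fr g\cap(\fr l_\C+\fr n+\ol{\fr n})$. Near $e$, write
\[
g=\exp(A+T)\exp(B)\exp(U),\qquad A\in\ol{\fr n},\quad T\in\fr r_\C,\quad B\in\C\ol E_\alpha,\quad U\in\fr v .
\]
For large $M$, define $F\doteq\xi(T)+iM(T,T)$. This is a local solution of $\fr v$. An element $l\in L$ near $e$ has the form $\exp(B)\exp(U)$, so $F(\exp(A+T)l)=\xi(T)+iM(T,T)$. Hence $F(l)=0$. Moreover, the differential of $X\mapsto F(\exp(X)l)$ at $0$ agrees with $\xi$ on $\ol{\fr n}+\fr r_\C$. Both vanish on $\fr l_\C$ and on $\Ad(l)\fr v$, and these subspaces together span $\fr g_\C$. So this differential equals $\xi$, which is real, and $\im F$ vanishes to second order along $L$.

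At $g=\exp Y$ with $Y\perp\fr l$, we have $B=O(|Y|^2)$ and $\xi(T)=\xi(A+T+B+U)$. The computation leading to \eqref{eq:hessian} therefore applies, and shows that the Hessian of $\im F$ at $e$ is positive definite on $\fr l^\perp$. Thus $\im F\geq0$ near $e$ in $G$. The function $(-iF)^{1/2}$ is the uniform limit of the solutions $(t-iF)^{1/2}$ as $t\downarrow0$, so it is a continuous solution. It is not differentiable at $e$, because $F(e)=0$ and $dF(e)\neq0$.
\end{proof}

\end{document}
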